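# The nonlinear Stein theorem for variable exponents without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove continuity of the gradient for equations of $p(x)$-Laplace type in Euclidean spaces and Heisenberg groups when the exponent is merely Dini continuous, or has gradient in $L^{Q,1}$. Previous results need an extra logarithm in both cases, and we show that the new conditions are optimal in their scales. Both statements follow from one theorem, which requires only summable $L^1$ mean oscillations of the coefficients and allows measure data. For constant $p$, it extends the $C^1$ theorem of Dong and Kim from $p=2$ to all $1<p<\infty$.

## 1. Introduction

Let $\mathbb G$ be $\mathbb R^n$ with $n\ge2$, or the Heisenberg group $\mathbb H^n$. Let $X=(X_1,\dots,X_m)$ be the (horizontal) gradient, $\operatorname{div}$ the corresponding divergence, and $Q$ the homogeneous dimension. Thus $(m,Q)=(n,n)$ or $(2n,2n+2)$. Let $d$ be the Euclidean or Carnot–Carathéodory distance. In an open set $\Omega\subset\mathbb G$ we study the scalar equation
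$$
\operatorname{div}\Big(a(x)\langle M(x)Xu,Xu\rangle^{\frac{p(x)-2}{2}}M(x)Xu\Big)=\operatorname{div}G+\mu. \tag{1.1}
$$
Here $M$ is symmetric. The values of $a$, of $p-1$ and of the eigenvalues of $M$ lie in a fixed compact subinterval of $(0,\infty)$.

Let $W^{1,p(\cdot)}_{\rm loc}$ consist of the locally integrable $u$ whose weak gradient satisfies $|Xu|^{p(x)}\in L^1_{\rm loc}$. A *weak solution* is a member of this class that satisfies (1.1) against all its compactly supported members. If $p$ is locally log-Hölder continuous, mollification shows that smooth test functions give the same notion.

Put $r_k=2^{-k}$ and $B^k(x)=B(x,r_k)$. Let $g_{x,k}$ be the mean of $g$ on $B^k(x)$, and set
$$
\omega^{(q)}_g(x,k)=\Big(\fint_{B^k(x)}|g-g_{x,k}|^q\Big)^{1/q},\qquad \omega_g=\omega_g^{(1)} .
$$

### Known results

In $\mathbb R^n$, the gradient is known to be continuous in the following cases.

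- Kuusi and Mingione [KM2] treat constant $p$, Dini continuous $a$ and $\mu\in L^{n,1}$. See [KM1] for a Riesz potential criterion on $\mu$.
- Ok [O] treats Dini continuous $a$ and *log-Dini* continuous $p$. This means that the modulus $\omega$ of $p$ satisfies $\int_0\omega(r)\log(1/r)\,dr/r<\infty$.
- Baroni [B] treats $\nabla a\in L^{n,1}$ and $\nabla p\in L^{n,1}\log L$, with zero right-hand side.
- Dong and Kim [DK] treat $p=2$ when the coefficients and $G$ have $L^1$ Dini mean oscillation, that is, $\sum_k\sup_x\omega_g(x,k)<\infty$.
- Hästö, Lee and Ok [HLO] treat general nonlinear growth under an $L^q$ Dini mean oscillation condition with $q>2$. For variable exponents their condition again carries the logarithm. Lee and Ok [LO] include $G$ and obstacles for constant $p$, also with $q>2$ for the coefficients. Both papers leave the case $q=1$ open.

Mallick and Sil [MS] treat $\mathbb R^n$ and $\mathbb H^n$ together. They prove that $Xu$ is continuous if $M=I$, $G=0$, $\mu\in L^{Q,1}$ and, for every $q<\infty$ and every compact $K\subset\Omega$,
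$$
\lim_{j\to\infty}\sup_{x\in K}\sum_{k\ge j}\Big(\omega_a^{(q)}(x,k)+k\,\omega_p^{(q)}(x,k)\Big)=0. \tag{1.2}
$$
The factor $k\approx\log(1/r_k)$ is the logarithm in question. By volume doubling, such conditions do not depend on the ratio of consecutive radii or on the choice among equivalent distances.

### New results

We write $g\in\mathcal D$ if, for every compact $K\subset\Omega$,
$$
\lim_{j\to\infty}\sup_{x\in K}\sum_{k\ge j}\omega_g(x,k)=0 .
$$
This class contains the Dong–Kim class. Its members have continuous representatives, because $|g_{x,k+1}-g_{x,k}|\le2^Q\omega_g(x,k)$.

For the exponent, put
$$
\Theta_t(x,k)=\fint_{B^k(x)}\big(e^{t|p-p_{x,k}|}-1\big).
$$
We require that for every compact $K$ and some $j$,
$$
\sup_{x\in K}\sum_{k\ge j}\min\{1,\Theta_t(x,k)\}=o(t)\qquad(t\to\infty). \tag{E}
$$
Finally, $\mu$ is a signed Radon measure such that, for every compact $K$,
$$
\lim_{r\to0}\sup_{x\in K}I(x,r)=0,\qquad I(x,r):=\int_{B(x,r)}\frac{d|\mu|(z)}{d(x,z)^{Q-1}}. \tag{K}
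$$
By the Hardy–Littlewood rearrangement inequality, (K) holds for $\mu\in L^{Q,1}_{\rm loc}$. Section 2 shows that under (K), $\mu$ is locally the divergence of a bounded field. This defines its action on our test functions.

**Theorem 1.** *Suppose that $a,M,p,G\in\mathcal D$ and that (E) and (K) hold. Then $Xu$ is continuous in $\Omega$ for every weak solution $u$ of (1.1).*

**Proposition 2.** *The exponent belongs to $\mathcal D$ and satisfies (E) in each of the following cases:*

(a) *$p\in\mathcal D$ and $p$ is locally log-Hölder continuous;*

(b) *$p$ is locally Dini continuous;*

(c) *$Xp\in L^{Q,1}_{\rm loc}$.*

*Condition (1.2), even for $q=1$ alone, implies (a).*

Thus Theorem 1 contains the theorem of [MS], and for equations it removes the logarithm from the conditions of Ok and of Baroni. For example, let $\phi$ be smooth and nonconstant on the sphere. Then $p=2+\phi(x/|x|)(\log|x|)^{-2}$ satisfies (b) and (c) near $0\in\mathbb R^n$, but not (1.2). In case (c) the exponent need not even be log-Hölder continuous. For constant $p$, condition (E) is trivial, so Theorem 1 settles the case $q=1$ for the $p$-Laplace equation. We do not treat systems or obstacles.

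The next theorem shows that these results are sharp.

**Theorem 3.** *Consider $\operatorname{div}(|\nabla u|^{p(x)-2}\nabla u)=0$ in a Euclidean ball centred at $0$.*

(i) *Let $n\ge 2$, and let $\omega:[0,2]\to[0,\frac12]$ be a concave modulus of continuity with $\int_0\omega(r)\,dr/r=\infty$. There is an exponent with modulus at most $C\omega$ and a weak solution that is not $C^1$ near $0$. There is also such an example with $p$ log-Hölder continuous and $\nabla p\in L^{n,q}$ for every $q>1$.*

(ii) *For $n=2$ there is an exponent with modulus $O\big((\log\log\frac1r)^2/\log\frac1r\big)$ such that*
$$\lim_{j\to\infty}\sup_{x\in K}\sum_{k\ge j}\omega^{(q)}_p(x,k)=0$$
*for all $q<\infty$ and all compact $K$, and a weak solution that is not Lipschitz near $0$.*

By (ii), condition (E) cannot be omitted. In particular, one cannot simply erase the factor $k$ from (1.2).

### Method

Where $|Xu|\approx\lambda$, the exponent perturbs the equation by about $\omega_p\log\lambda$. The usual estimate $\log\lambda\lesssim\log(1/r)$ is the source of the logarithm. We instead divide the scales into $o(\log\lambda)$ blocks with small total perturbation, and lose only a fixed factor on each block. The total loss is $\lambda^{o(1)}$, which can be absorbed. We reach $q=1$ by measuring the $L^1$ distance of $u$ from affine functions, rather than the oscillation of $Xu$.

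The alternative between small and nondegenerate slopes is in the spirit of [KM1, KM2]. We also use Caffarelli's compactness approach to flatness, Minty's monotonicity trick, and De Giorgi's iteration with integrable weights as in Trudinger's theory of nonuniformly elliptic equations.

## 2. Preliminaries

Write $B_\rho=B(0,\rho)$, and let $\delta_r$ be the dilations of $\mathbb G$. An *affine function* is $\ell(y)=c+\xi\cdot\bar y$, where $\bar y\in\mathbb R^m$ is the horizontal part of $y$. Then $X\ell=\xi$. We use the standard Sobolev, Poincaré and Rellich theorems on $\mathbb G$; see [GN].

The parameter $\pi=(a,M,p)$ takes values in a compact convex set $\Pi$ given by the bounds above. The field $A_\pi(\xi)=a\langle M\xi,\xi\rangle^{(p-2)/2}M\xi$ is continuous in $(\pi,\xi)$ and smooth for $\xi\ne0$. Uniformly on $\Pi$,
$$
\begin{aligned}
(A_\pi(\xi)-A_\pi(\xi'))\cdot(\xi-\xi')&\ge c(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
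|A_\pi(\xi)-A_\pi(\xi')|&\le C(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|.
\end{aligned}\tag{2.1}
$$

Fix $x_*\in\Omega$, and put $\pi_*=\pi(x_*)$, $p_*=p(x_*)$ and $A_*=A_{\pi_*}$. Constants may depend on $\mathbb G$, $\Pi$ and $\pi_*$. We use two known regularity results.

**(R)** There are $C_0\ge4$ and $\gamma>0$ with the following property. If $h\in W^{1,p_*}_{\rm loc}(B_1)$ solves $\operatorname{div}A_*(Xh)=0$ and $|h|\le1$, then $Xh$ is continuous, and in $B_{3/4}$
$$
|h|+|Xh|\le C_0,\qquad |h(y)-h(0)-Xh(0)\cdot\bar y|\le C_0\,d(0,y)^{1+\gamma}.
$$
This is the interior $C^{1,\gamma}$ estimate combined with Caccioppoli's inequality. See [D, T] for $\mathbb R^n$. For $\mathbb H^n$ it is due to Zhong and to Mukherjee and Zhong [MZ, Theorems 1.1 and 1.3].

**(F)** Let $\mathsf A$ be a constant symmetric matrix with eigenvalues in a fixed compact subset of $(0,\infty)$. Then $-\operatorname{div}(\mathsf AX\,\cdot)$ has a symmetric fundamental solution $\Gamma(x,y)=\Gamma(x^{-1}y)$. Its horizontal derivatives of order $l\ge0$ satisfy
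$$|X^l\Gamma(y)|\le C_l\,d(0,y)^{2-Q-l}$$
uniformly in $\mathsf A$, with a logarithmic bound instead when $Q=2$ and $l=0$. In $\mathbb H^n$ this follows by integrating in time the uniform Gaussian estimates of [BLU].

**Reduction to $\mu=0$.** Restrict $\mu$ to a compact ball around $x_*$. With $\mathsf A=I$, define $G_\mu(y)=-\int X_y\Gamma(z,y)\,d\mu(z)$. In that ball $G_\mu$ is bounded, by (K), and $\operatorname{div}G_\mu=\mu$.

By (F), the mean oscillation of $X_y\Gamma(z,\cdot)$ on $B(x,r)$ is at most $C\min\{r^{1-Q},r\,d(x,z)^{-Q}\}$. Summing over dyadic radii gives
$$
\sum_{k\ge j}\omega_{G_\mu}(x,k)\le C\int\frac{\min\{1,r_j/d(x,z)\}}{d(x,z)^{Q-1}}\,d|\mu|(z)
\le C\big(I(x,\sqrt{r_j})+\sqrt{r_j}\,I(x,\infty)\big).
$$
Hence $G_\mu\in\mathcal D$ near $x_*$. Replacing $G$ by $G+G_\mu$, we assume from now on that $\mu=0$.

## 3. Normalised solutions

Let $\chi=Q/(Q-1)$. Fix exponents
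$$
1<\alpha<q_-<p_*<q_+<\beta<\chi\alpha,\qquad
s=\alpha'+\frac{\alpha}{q_--\alpha}+\frac{2q_-'q_+\beta}{\beta-q_+},
$$
where primes denote conjugate exponents. Locally, $W^{1,\alpha}$ embeds in $L^{\chi\alpha}$.

Consider weak solutions of
$$
\operatorname{div}\big(b(y)A_{\pi(y)}(Xv)-H(y)\big)=0\quad\text{in }B_1. \tag{3.1}
$$
Here $\pi=(a,M,q):B_1\to\Pi$ is measurable, $q_-\le q\le q_+$, $b>0$, and $W:=\max\{b,1/b\}$ is bounded. No estimate will depend on $\sup W$. For $0<\varepsilon\le1$, call $v$ an **$\varepsilon$-solution** if
$$
\|\pi-\pi_*\|_\infty\le\varepsilon,\qquad \|H\|_\infty\le\varepsilon,\qquad \fint_{B_1}(W^s-1)\le\varepsilon .
$$
If $v$ is an $\varepsilon$-solution, so is $\pm v-c$.

**Lemma 4.** *There is $\varepsilon_1>0$ such that every $1$-solution with $\int_{B_1}v_+^\beta\le\varepsilon_1$ satisfies $v\le1$ a.e. in $B_{1/2}$.*

*Proof.* Test (3.1) with $\zeta^{q_+}(v-k)_+$, where $0\le\zeta\le1$ is a cutoff. Since $(q_+-1)q'\ge q_+$ and $|H|\le1$, Young's inequality gives
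$$
\int\zeta^{q_+}b|X(v-k)_+|^q\le C\int_{\{v>k\}\cap\operatorname{supp}\zeta}W^{q_-'}\big(1+|X\zeta|(v-k)_+\big)^{q_+}. \tag{3.2}
$$
Put $\rho_j=\frac12+2^{-j-1}$, $\tilde\rho_j=\frac12(\rho_j+\rho_{j+1})$ and $k_j=1-2^{-j}$. Define
$$
Y_j=\int_{B_{\rho_j}}(v-k_j)_+^\beta,\qquad v_j=(v-k_{j+1})_+,\qquad \Sigma_j=B_{\rho_j}\cap\{v_j>0\}.
$$
We may assume $Y_j\le Y_0\le1$. Also $|\Sigma_j|\le2^{(j+1)\beta}Y_j$. By (3.2), the inequality $t^{q_-}\le1+t^q$, and Hölder's inequality,
$$
\int_{B_{\tilde\rho_j}}b|Xv_j|^{q_-}\le C^{j+1}\int_{\Sigma_j}W^{q_-'}(1+v_j)^{q_+}\le C^{j+1}Y_j^{q_+/\beta}.
$$
Since $\int b^{-\alpha/(q_--\alpha)}\le C$, Hölder's inequality now gives $\|Xv_j\|_{L^\alpha(B_{\tilde\rho_j})}\le C^{j+1}Y_j^{1/\beta}$. By Sobolev's inequality,
$$
Y_{j+1}\le\|v_j\|_{L^{\chi\alpha}(B_{\rho_{j+1}})}^\beta|\Sigma_j|^{1-\frac\beta{\chi\alpha}}\le C^{j+1}Y_j^{2-\frac\beta{\chi\alpha}} .
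$$
The last exponent exceeds $1$, so $Y_j\to0$ if $Y_0$ is small. ∎

**Lemma 5.** *For every $\eta>0$ there is $\varepsilon>0$ with the following property. Let $v$ be an $\varepsilon$-solution with $|v|\le1$. Let $h$ be continuous with $|h|+|Xh|\le C_0$ in $B_{3/4}$. If $\fint_{B_{3/4}}|v-h|\le\varepsilon$, then $|v-h|\le\eta$ a.e. in $B_{1/2}$.*

*Proof.* Let $\rho=\min\{1/4,\eta/(C_0+1)\}$, and let $y\in B_{1/2}$ be a Lebesgue point of $v$. If $\varepsilon\le\rho^Q$, the functions
$$\tilde v(z)=\pm\rho^{-1}\big(v(y\delta_\rho z)-h(y)\big)-C_0$$
are $1$-solutions. They satisfy $\tilde v_+(z)\le\rho^{-1}|v-h|(y\delta_\rho z)$, so $\int_{B_1}\tilde v_+^\beta\le C(\rho)\varepsilon$. For small $\varepsilon$, Lemma 4 gives $|v(y)-h(y)|\le(C_0+1)\rho\le\eta$. ∎

Lemma 5 applies in particular to affine $h$ with $|Xh|\le1$ and $\fint_{B_1}|v-h|$ small, because then $|h|\le3$ in $B_1$.

**Lemma 6.** *For every $\sigma>0$ there are $L\in\mathbb N$ and $\varepsilon>0$ such that every $\varepsilon$-solution with $|v|\le1$ admits an affine $\ell$ with*
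$$|X\ell|\le C_0,\qquad |v-\ell|\le\sigma2^{-L}\quad\text{a.e. in }B_{2^{-L}}.$$

*Proof.* Choose $L\ge1$ with $C_02^{-L\gamma}\le\sigma/2$. Let $v_j$ be $\varepsilon_j$-solutions with $|v_j|\le1$ and $\varepsilon_j\to0$. By (R) and Lemma 5, it suffices to show that a subsequence converges in $L^1(B_1)$ to a solution $h\in W^{1,p_*}_{\rm loc}$ of $\operatorname{div}A_*(Xh)=0$.

*Compactness.* By (3.2) with $k=-1$, the functions $e_j=b_j|Xv_j|^{q_j}$ are bounded in $L^1_{\rm loc}$. As in Lemma 4, $Xv_j$ is then bounded in $L^\alpha_{\rm loc}$. The fluxes $F_j=b_jA_{\pi_j}(Xv_j)$ satisfy
$$|F_j|\le CW_j\,e_j^{1/q_j'}\le CW_j(1+e_j)^{1/q_+'}.$$
Since $1/s\le1/q_+-1/\beta$, they are bounded in $L^{\beta'}_{\rm loc}$. Along a subsequence, $v_j\to h$ in every $L^t(B_1)$ with $t<\infty$, $Xv_j\rightharpoonup Xh$ in $L^\alpha_{\rm loc}$, and $F_j\rightharpoonup F$ in $L^{\beta'}_{\rm loc}$. Clearly $\operatorname{div}F=0$. Also $b_j\to1$ in $L^s$, because $|b_j-1|^s\le W_j^s-1$.

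*Integrability of the limits.* Since $|\{W_j>2\}|\to0$, multiplying $Xv_j$ and $F_j$ by the indicator of $\{W_j\le2\}$ does not change their weak limits. Fix $1<t_1<p_*$ and $1<t_2<p_*'$. For large $j$,
$$|Xv_j|^{t_1}+|F_j|^{t_2}\le C(1+e_j)\quad\text{on }\{W_j\le2\},$$
with $C$ independent of $t_1,t_2$. Use weak lower semicontinuity, and then let $t_1\uparrow p_*$ and $t_2\uparrow p_*'$. This gives $Xh\in L^{p_*}_{\rm loc}$ and $F\in L^{p_*'}_{\rm loc}$.

*The limit equation.* Let $\psi$ be smooth and $0\le\zeta\in C_c^\infty(B_1)$. Testing with $\zeta(v_j-\psi)$ and using monotonicity, we get
$$
\int\zeta\, b_jA_{\pi_j}(X\psi)\cdot X(v_j-\psi)\le-\int(v_j-\psi)F_j\cdot X\zeta+o(1).
$$
Since $s\ge\alpha'$, we can pass to the limit:
$$
\int\zeta A_*(X\psi)\cdot X(h-\psi)\le-\int(h-\psi)F\cdot X\zeta=\int\zeta F\cdot X(h-\psi).
$$
By density this holds for all $\psi\in W^{1,p_*}_{\rm loc}$. Take $\psi=h\pm t\varphi$, with $\varphi\in C_c^\infty(B_1)$ and $\zeta=1$ on $\operatorname{supp}\varphi$. Dividing by $t$ and letting $t\downarrow0$ gives $\int A_*(Xh)\cdot X\varphi=\int F\cdot X\varphi=0$. ∎

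## 4. Excess decay with an $L^1$ error

For equation (3.1), put $\bar\pi=\fint_{B_1}\pi$ and
$$
\Delta=|\pi-\bar\pi|+|H|+W^s-1,\qquad D=\fint_{B_1}\Delta .
$$

**Lemma 7.** *For every $\kappa\in(0,1)$ there are $\tau\in\{2^{-4},2^{-5},\dots\}$, $\varepsilon>0$ and $C_\kappa$ with the following property. Let $v$ be an $\varepsilon$-solution with $|v|\le1$. Let $\ell$ be affine with $\kappa\le|X\ell|\le1$ and $E:=\fint_{B_1}|v-\ell|\le\varepsilon$. Then there is an affine $\ell'$ such that*
$$
\frac1\tau\fint_{B_\tau}|v-\ell'|\le\frac12E+C_\kappa D,\qquad |X\ell'-X\ell|\le C_\kappa E .
$$

*Proof.* Constants may depend on $\kappa$. Put $\xi=X\ell$, $w=v-\ell$ and $z=Xw$. Let $\eta\in(0,1]$, to be chosen at the end. By Lemma 5, $|w|\le\eta$ in $B_{1/2}$ if $\varepsilon$ is small. Define
$$
Z=A_\pi(\xi+z)-A_\pi(\xi),\qquad P=bA_\pi(\xi)-A_{\bar\pi}(\xi)-H,
$$
$$
\Phi=(1+|z|)^{q-2}|z|^2,\qquad \Delta_1=|\pi-\bar\pi|+|H|+W-1 .
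$$
Then $\operatorname{div}(bZ+P)=0$ and $|P|\le C\Delta_1\le C\Delta$.

*Step 1: pointwise inequalities.* We have
$$
Z\cdot z\ge c\,\Phi,\qquad |Z|\le C(1+|z|)^{q-2}|z|,\qquad |Z-D_\xi A_\pi(\xi)z|\le C\Phi. \tag{4.1}
$$
The first two follow from (2.1), since $|\xi|+|\xi+z|\approx1+|z|$. The third is Taylor's formula when $|z|\le\kappa/2$. When $|z|>\kappa/2$, its left side is at most $C(1+|z|)^q\le C\Phi$.

Next, for every $\delta>0$,
$$
\Delta_1|z|\le\delta\, b\Phi+C_\delta\Delta. \tag{4.2}
$$
This is clear if $|z|\le1$. If $|z|>1$, then $\Phi\ge\frac14|z|^{q_-}$, and Young's inequality gives
$$\Delta_1|z|\le\delta\, b\Phi+C_\delta(W\Delta_1)^{1/(q_--1)}\Delta_1 .$$
Now use $\Delta_1\le3W$, $2/(q_--1)\le s-1$ and $W^{s-1}\Delta_1\le4\Delta$.

Finally, let $\nu=\max\{2,q_+\}$. For $0\le\zeta\le1$ and $|w|\le1$,
$$
\zeta^{\nu-1}(1+|z|)^{q-2}|z||w|\le\delta\zeta^\nu\Phi+C_\delta w^2. \tag{4.3}
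$$
This is clear if $|w|\le\delta\zeta|z|$. Otherwise the left side is at most $(\zeta+\zeta|z|)^{\nu-2}\zeta|z||w|\le(1+1/\delta)^{\nu-2}w^2/\delta$.

*Step 2: energy estimate.* Test the equation with $\zeta^\nu w$, where $\zeta\in C_c^\infty(B_{1/2})$ is a cutoff equal to $1$ on $B_{1/4}$. Use (4.1)–(4.3) with small $\delta$, and note that $bw^2\le\eta|w|+\Delta$ in $B_{1/2}$. We obtain
$$
\int_{B_{1/4}}b\Phi\le C\int_{B_{1/2}}(bw^2+\Delta)\le C(\eta E+D). \tag{4.4}
$$

*Step 3: linearisation.* The matrix $\mathsf A=D_\xi A_{\bar\pi}(\xi)$ is symmetric, with eigenvalues between positive constants depending on $\kappa$. Put $\mathcal L=\operatorname{div}(\mathsf AX\,\cdot)$. Then $\mathcal Lw=\operatorname{div}\mathcal R$, where
$$
\mathcal R=\big(\mathsf A-bD_\xi A_\pi(\xi)\big)z-b\big(Z-D_\xi A_\pi(\xi)z\big)-P .
$$
By (4.1) and (4.2), $|\mathcal R|\le C(\Delta_1|z|+b\Phi+\Delta_1)\le C(b\Phi+\Delta)$. Hence (4.4) gives
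$$\|\mathcal R\|_{L^1(B_{1/4})}\le C(\eta E+D).$$

Take a new cutoff $\zeta\in C_c^\infty(B_{1/4})$ equal to $1$ on $B_{1/8}$, and let $\Gamma$ be as in (F). Test the linear equation with the smooth function $\zeta(y)\int\Gamma(x,y)\phi(x)\,dx$, where $\phi\in C_c^\infty(B_{1/16})$ is arbitrary. This shows that $w=w_1+w_2$ a.e. in $B_{1/16}$, with
$$
w_1(x)=\int\mathcal R\cdot X_y\big(\zeta\,\Gamma(x,y)\big)\,dy,
$$
$$
w_2(x)=\int w\,\big(2\mathsf AX\zeta\cdot X_y\Gamma(x,y)+\Gamma(x,y)\mathcal L\zeta\big)\,dy .
$$
By (F) and Fubini's theorem, $\|w_1\|_{L^1(B_{1/16})}\le C(\eta E+D)$. The integral defining $w_2$ involves only $y\notin B_{1/8}$, so $|Xw_2|+|X^2w_2|\le CE$ in $B_{1/16}$.

Set $\ell'(x)=\ell(x)+w_2(0)+Xw_2(0)\cdot\bar x$. Then $|X\ell'-X\ell|\le CE$. Taylor's formula along geodesics from $0$ gives, for $\tau\le1/16$,
$$
\frac1\tau\fint_{B_\tau}|v-\ell'|\le C\tau E+C\tau^{-Q-1}(\eta E+D).
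$$
Choose $\tau$ with $C\tau\le\frac14$, then $\eta$ with $C\tau^{-Q-1}\eta\le\frac14$, and then $\varepsilon$. ∎

## 5. Proof of Theorem 1

### Scaling

We work in a neighbourhood of $x_*$ in which $q_-\le p\le q_+$. For a ball $B^k(x)$, a height $\lambda>0$ and $c\in\mathbb R$, the function
$$
v(y)=\frac{u(x\delta_{r_k}y)-c}{\lambda r_k} \tag{5.1}
$$
solves (3.1) with
$$b=\lambda^{p-p_{x,k}},\qquad H=\lambda^{1-p_{x,k}}(G-G_{x,k}),$$
all coefficients being evaluated at $x\delta_{r_k}y$. The corresponding quantity $D$ is
$$
D_k(\lambda)=\omega_\pi(x,k)+\lambda^{1-p_{x,k}}\omega_G(x,k)+\Theta_{s|\log\lambda|}(x,k).
$$

For $x=x_*$, $\lambda=1$ and large $k$, the function $v$ is a $1$-solution in $L^\beta(B_1)$. Applying Lemma 4 to $\pm v-c'$ with $c'$ large shows that $u$ is bounded near $x_*$. All balls below lie in a neighbourhood where $u$ is bounded.

For a given centre $x$, define the seminorms
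$$
S_k(g)=r_k^{-1}\inf_c\|g-c\|_{L^\infty(B^k(x))}.
$$
Then $S_{k+1}\le2S_k$, and $S_k(\ell)\le|X\ell|$ for affine $\ell$. Averaging $Xg$ against a smooth bump on $B^k(x)$ and integrating by parts gives
$$
|Xg(x)|\le C\liminf_{k\to\infty}S_k(g)\quad\text{at Lebesgue points $x$ of }Xg. \tag{5.2}
$$

Let $i\le j\le\infty$. Call the integer interval $[i,j)$ **$(\sigma,\lambda)$-good** at $x$ if $\sum_{i\le k<j}D_k(\lambda)\le\sigma$ and, for each $k\in[i,j)$,
$$|\pi-\pi_*|\le\sigma,\qquad \lambda^{1-p_{x,k}}|G-G_{x,k}|\le\sigma\qquad\text{in }B^k(x).$$
For such $k$, the function (5.1) is a $\sigma$-solution. If also $S_k(u)\le\lambda$, we can choose $c$ so that $|v|\le1$.

### Estimates on a good interval

**Lemma 8.** *For every $\eta\in(0,\frac14]$ there is $\sigma=\sigma(\eta)\in(0,\eta]$ with the following property. Suppose that $[i,j)$ is $(\sigma,\lambda)$-good and that $\ell$ is affine with*
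$$2\eta\lambda\le|X\ell|\le\lambda/2,\qquad |u-\ell|\le\sigma\lambda r_i\quad\text{in }B^i(x).$$
*Then $S_k(u-\ell)\le\eta\lambda$ for all integers $k\in[i,j]$.*

*Proof.* Let $\tau=2^{-L}$ be given by Lemma 7 with $\kappa=\eta$, and put $k_h=i+hL$. Starting from $\ell_0=\ell$, we construct affine functions $\ell_h$. Write
$$E_h=\frac1{\lambda r_{k_h}}\fint_{B^{k_h}(x)}|u-\ell_h|.$$
Suppose that $k_h<j$, that the conclusion holds for $i\le k\le k_h$, and that for all $l<h$
$$
E_{l+1}\le\tfrac12E_l+C_\eta D_{k_l}(\lambda),\qquad |X\ell_{l+1}-X\ell_l|\le C_\eta\lambda E_l. \tag{5.3}
$$
The last two assumptions hold for $h=0$.

Summing (5.3) and using $E_0\le\sigma$ gives $\sum_{l\le h}E_l\le2(1+C_\eta)\sigma$. So if $\sigma$ is small in terms of $\eta$, then $|X\ell_h-X\ell|\le\eta\lambda/2$. In particular $\eta\lambda\le|X\ell_h|\le\lambda$. Moreover $S_{k_h}(u)\le\eta\lambda+\lambda/2\le\lambda$.

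Thus, for $\sigma$ small independently of $h$, Lemmas 7 and 5 apply to (5.1) with $k=k_h$. Lemma 7 gives $\ell_{h+1}$ satisfying (5.3) for $l=h$. Lemma 5 gives
$$|u-\ell_h|\le\tfrac12\eta\tau\lambda r_{k_h}\quad\text{in }B^{k_h+1}(x).$$
Hence, for $k_h<k\le k_{h+1}$,
$$S_k(u-\ell)\le S_k(u-\ell_h)+|X\ell_h-X\ell|\le\eta\lambda.$$
This closes the induction. ∎

**Lemma 9.** *There are $\sigma_0\in(0,1)$ and $C_1\ge2C_0$, independent of $\lambda>0$, with the following property. If $S_i(u)\le\lambda$ and $[i,j)$ is both $(\sigma_0,\lambda)$-good and $(\sigma_0,2C_0\lambda)$-good, then $S_k(u)\le C_1\lambda$ for all integers $k\in[i,j]$.*

*Proof.* Let $\eta=1/(8C_0)$ and $\sigma=\sigma(\eta)$. Take $L$ and $\varepsilon$ from Lemma 6 for this $\sigma$. Put $\sigma_0=\min\{\sigma,\varepsilon\}$ and $C_1=\max\{2^L,2C_0\}$.

For $i\le k\le i+L$ we have $S_k(u)\le2^L\lambda$. If $i+L<j$, Lemma 6 gives an affine $\ell$ with $|X\ell|\le C_0\lambda$ and $|u-\ell|\le\sigma\lambda r_{i+L}$ in $B^{i+L}(x)$.

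If $|X\ell|\ge\lambda/2$, Lemma 8 applies at height $2C_0\lambda$ and gives $S_k(u)\le2C_0\lambda$ for all $k\in[i+L,j]$. Otherwise $S_{i+L}(u)\le\lambda$, and we repeat the argument with $i+L$ in place of $i$. ∎

### Boundedness of $Xu$

Choose a compact neighbourhood $K$ of $x_*$, an index $k_0$ and a number $\lambda_0\ge1$ such that, for all $x\in K$:

- $|\pi-\pi_*|\le\sigma_0$ and $\operatorname{osc}G\le\sigma_0$ in $B^{k_0}(x)$;
- $\sum_{k\ge k_0}(\omega_\pi+\omega_G)(x,k)\le1$;
- $S_{k_0}(u)\le\lambda_0$.

For $t>0$, put $d_k=(\omega_\pi+\omega_G+\Theta_t)(x,k)$. By (E),
$$
J(t):=\sigma_0^{-1}\sup_{x\in K}\sum_{k\ge k_0}\min\{1,d_k\}=o(t).
$$
We can therefore fix $t$ so large that
$$
\lambda_0(2C_1)^{J(t)+1}\le\Lambda:=e^{t/s}. \tag{5.4}
$$
Note that $D_k(\lambda)\le d_k$ whenever $1\le\lambda\le\Lambda$.

Fix $x\in K$ and set $i_0=k_0$. Let $j_h$ be the first index with $\sum_{k=i_h}^{j_h}d_k>\sigma_0$, and set $i_{h+1}=j_h+1$. If there is no such index, set $j_h=\infty$ and stop. Each finite block $[i_h,j_h]$ contributes at least $\sigma_0$ to $\sum_k\min\{1,d_k\}$. So the process stops at some $h\le J(t)$. Every interval $[i_h,j_h)$ is $(\sigma_0,\lambda)$-good for all $\lambda\in[1,\Lambda]$.

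Put $\lambda_h=(2C_1)^h\lambda_0$, and suppose that $S_{i_h}(u)\le\lambda_h$. By (5.4), $2C_0\lambda_h\le C_1\lambda_h\le\Lambda$. Lemma 9 gives $S_k(u)\le C_1\lambda_h$ on $[i_h,j_h]$. If $j_h<\infty$, it follows that $S_{i_{h+1}}(u)\le\lambda_{h+1}$. By induction,
$$
S_k(u)\le\Lambda\qquad\text{for all }x\in K,\ k\ge k_0. \tag{5.5}
$$
By (5.2), $Xu$ is bounded near $x_*$.

### Continuity of $Xu$

Let $0<\delta<1$. Put $\lambda=2C_0\Lambda$, $\eta=\delta/(2\lambda)$ and $\sigma=\sigma(\eta)$.

For any fixed height $\lambda'$ we have $D_k(\lambda')\le C(\lambda')(\omega_\pi+\omega_G)(x,k)$, because $p$ is bounded. Hence, for any fixed $\sigma'$ and $\lambda'$, the interval $[i,\infty)$ is $(\sigma',\lambda')$-good at all $x\in B^i(x_*)$ once $i$ is large.

By (5.5), Lemma 6 applies at $x_*$, with height $\Lambda$, at all small scales. So for every large $i$ there is an affine $\ell$ with
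$$|X\ell|\le\lambda/2,\qquad |u-\ell|\le\sigma\Lambda r_{i-1}\le\sigma\lambda r_i\quad\text{in }B^{i-1}(x_*).$$
This ball contains $B^i(x)$ for every $x\in B^i(x_*)$. For all these centres and all $k\ge i$, we conclude as follows.

- If $|X\ell|\ge\delta$, Lemma 8 gives $S_k(u-\ell)\le\delta/2$.
- If $|X\ell|<\delta$, then $S_i(u)\le2\delta$, and Lemma 9 gives $S_k(u)\le2C_1\delta$.

In both cases, (5.2) shows that the essential oscillation of $Xu$ on $B^i(x_*)$ is at most $C\delta$, with $C$ independent of $\delta$. Since $\delta$ and $x_*$ were arbitrary, $Xu$ has a continuous representative. ∎

## 6. Proof of Proposition 2

Fix a compact set $K$. All estimates are uniform for $x\in K$.

**(a)** Log-Hölder continuity gives $|p-p_{x,k}|\le C/k$ in $B^k(x)$. Fix $\delta>0$. For large $t$ and $k\ge\delta t$, it follows that $\Theta_t(x,k)\le e^{C/\delta}t\,\omega_p(x,k)$. Hence the sum in (E) is at most
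$$\delta t+1+e^{C/\delta}t\sum_{k\ge\delta t}\omega_p(x,k)=\delta t+o(t).$$
Since $\delta$ is arbitrary, (E) holds.

Now assume (1.2) with $q=1$. Then $p\in\mathcal D$. If $r_{k+1}<d(x,y)\le r_k$, telescoping the means gives
$$|p(x)-p(y)|\le C\sum_{i\ge k-1}\big(\omega_p(x,i)+\omega_p(y,i)\big)\le C/k.$$
So (a) holds.

**(b)** A nondecreasing Dini modulus satisfies $\sum_k\omega(r_k)<\infty$, and therefore $k\,\omega(r_k)\le C$. Thus (a) applies.

**(c)** Let $f$ equal $|Xp|$ on a relatively compact neighbourhood of $K$, and zero elsewhere. Put
$$T_i(y)=r_i\fint_{B^i(y)}f,\qquad c_i=\sup_yT_i(y).$$
Let $f^{**}(\rho)$ be the mean over $(0,\rho)$ of the decreasing rearrangement of $f$. Then $c_i\le r_if^{**}(|B^i|)$, so $\sum_{i\ge0}c_i\le C\|f\|_{L^{Q,1}}<\infty$. Poincaré's inequality gives $\omega_p(y,i)\le CT_i(y)$ for $y$ near $K$ and large $i$. Hence $p\in\mathcal D$.

For large $k$, telescoping the means gives
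$$|p(y)-p_{x,k}|\le C_*\sum_{i\ge k-1}T_i(y)\qquad(y\in B^k(x)),$$
and Fubini's theorem gives
$$\fint_{B^k(x)}T_i\le C2^{k-i}c_{k-2}\qquad(i\ge k-1).$$

Fix a large $j$. Call $k\ge j$ *bad* if, for some $i\ge k-1$,
$$C_*t\sum_{l=k-1}^ic_l>\tfrac12(i-k+2).$$
Selecting such intervals $[k-1,i]$ from left to right, as in the rising sun lemma, gives disjoint intervals covering $\{k-1:k\text{ bad}\}$. So there are at most $2C_*t\sum_{l\ge j-1}c_l$ bad indices.

For nonnegative numbers $y_i$ we have $e^{\sum y_i}-1\le\sum_iy_i\exp\big(\sum_{l\le i}y_l\big)$. Therefore, if $k$ is not bad,
$$
\Theta_t(x,k)\le Ct\,c_{k-2}\sum_{i\ge k-1}2^{k-i}e^{(i-k+2)/2}\le Ct\,c_{k-2}.
$$
Altogether,
$$\sum_{k\ge j}\min\{1,\Theta_t(x,k)\}\le Ct\sum_{l\ge j-2}c_l.$$
Finitely many initial terms contribute only $O(1)$ to the sum in (E). Dividing by $t$, and letting first $t\to\infty$ and then $j\to\infty$, proves (E). ∎

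## 7. Proof of Theorem 3

Both examples use the following comparison argument. Let $B$ be a ball centred at $0$, and let $B^+=B\cap\{x_1>0\}$. Let $p:B\to[\frac32,2]$ be even in $x_1$, and write $F_w=|\nabla w|^{p-2}\nabla w$. Suppose that $w\in W^{1,3}(B)$ is odd in $x_1$ and that $\operatorname{div}F_w\ge0$ in $B^+$.

Let $u$ minimise $\int_B|\nabla u|^p/p$ over $w+W_0^{1,3/2}(B)$. Then $u$ is a weak solution, and it is odd by uniqueness. The function $\varphi=(w-u)_+1_{B^+}$ lies in $W_0^{1,3/2}(B^+)$ and has finite energy. Since $F_w\in L^3$, we get $\int(F_w-F_u)\cdot\nabla\varphi\le0$. Strict monotonicity gives
$$u\ge w\quad\text{in }B^+. \tag{7.1}$$

### Part (i)

Write $x=(x_1,x')$. In the unit ball set
$$
p(x)=2-\omega(|x'|)\Big(1-\sqrt{2n}\,\frac{|x_1|}{|x'|}\Big)_+,
$$
with $p=2$ where $x'=0$. We have $0\le2-p\le\omega(|x|)$ and, by concavity, $|\nabla p|\le C\omega(|x|)/|x|$. It follows that $p$ has modulus at most $C\omega$.

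Since $p$ is nondecreasing in $x_1$ on $B^+$, the function $w=2x_1$ satisfies $\operatorname{div}F_w=\partial_12^{p-1}\ge0$ there. Suppose that the corresponding $u$ is $C^1$ near $0$. By oddness and (7.1), $u(0)=0$ and $\nabla u(0)=\xi e_1$ with $\xi\ge2$.

Let $V=\nabla(x_1|x|^{-n})$, and fix a small $R$. Test the equation with $x_1(\max\{|x|,\rho\}^{-n}-R^{-n})_+$. This shows that $\int_{B_R\setminus B_\rho}F_u\cdot V$ stays bounded as $\rho\to0$. The integral $\int_{B_R\setminus B_\rho}\nabla u\cdot V$ also stays bounded, by the divergence theorem, since $\operatorname{div}V=0$ away from $0$ and $|u|\le C|x|$. Hence
$$
\int_{B_R\setminus B_\rho}\big(1-|\nabla u|^{p-2}\big)\nabla u\cdot V\le C .
$$
The integrand vanishes where $p=2$. Where $p<2$, we have $V_1=|x|^{-n}(1-nx_1^2/|x|^2)\ge\frac12|x|^{-n}$. So for small $R$ the integrand is at least $c(2-p)|x|^{-n}$. Letting $\rho\to0$ gives $\int_0\omega(r)\,dr/r<\infty$, a contradiction.

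For the last assertion, take $\omega(r)=1/\log(e^3/r)$. Then $p$ is log-Hölder continuous, and $|\nabla p|\le C/(|x|\log(e^3/|x|))$. This function lies in $L^{n,q}(B_1)$ for every $q>1$.

### Part (ii)

In a small disc $B_R\subset\mathbb R^2$, put
$$
r=|x|,\qquad \mathsf l=\log\frac1r,\qquad N=e^{(\log\mathsf l)^2},\qquad T=3\log N,\qquad t=\frac{N|x_1|}r .
$$
Define
$$p=2-\Lambda\frac{(T-t)_+}{\mathsf l},\qquad p(0)=2.$$
We choose $\Lambda$ large, and then $R$ small, so that in particular $p\ge3/2$. Let $w$ be the odd extension of
$$w=w_0(1-e^{-t}),\qquad w_0=(r+x_1)^{3/4}\qquad(x_1>0).$$

*The subsolution property.* In $B^+$, direct computation gives
$$\Delta w_0=\frac{3}{8r}(r+x_1)^{-1/4}\ge cr^{-5/4},\qquad \partial_1w_0\ge cr^{-1/4},$$
$$\nabla t=\frac Nr\big(e_1+O(x_1/r)\big),\qquad |D^2t|\le\frac{CN}{r^2}.$$
Consequently,
$$
\nabla w=(1-e^{-t})\nabla w_0+w_0e^{-t}\nabla t,\qquad
D^2w=(1-e^{-t})D^2w_0+O(r^{-5/4}N^2e^{-t}).
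$$
In particular $|\nabla w|\le CNr^{-1/4}\in L^3$.

Where $t>T$, we have $p=2$ and $N^2e^{-t}\le1/N$. So $\operatorname{div}F_w=\Delta w>0$ there for small $R$.

Where $t\le T$, we have $x_1/r\le T/N=o(1)$ as $r\to0$. For every vector of the form $\mathbf e=e_1+o(1)$, it follows that
$$\mathbf e\cdot\nabla w\ge cr^{-1/4}(1+Ne^{-t}).$$
In particular $\log|\nabla w|\ge\mathsf l/5$. Where $t<T$, we also have $\nabla p=\frac{\Lambda N}{\mathsf l\,r}(e_1+o(1))$. Therefore
$$
\begin{aligned}
|\nabla w|^{2-p}\operatorname{div}F_w&\ge\log|\nabla w|\;\nabla p\cdot\nabla w-C|D^2w|\\
&\ge r^{-5/4}\big(c\Lambda N(1+Ne^{-t})-C(1+N^2e^{-t})\big).
\end{aligned}
$$
Here $c$ and $C$ do not depend on $\Lambda$, so the right side is positive for large $\Lambda$.

The field $F_w$ is locally Lipschitz in $B^+$, so $\operatorname{div}F_w\ge0$ there in the sense of distributions. By (7.1), the odd solution $u$ satisfies $u\ge cr^{3/4}$ where $x_1\ge r/2$. It is therefore not Lipschitz near $0$.

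*Regularity of $p$.* Put $\delta(r)=T/\mathsf l$ and $h(r)=rT/N$. Then
$$0\le2-p\le\Lambda\delta(r),\qquad |\nabla p|\le C\delta(r)/h(r),\qquad p=2\ \text{ where }|x_1|\ge h(r).$$
Let $\rho=|x-y|$ be small. Use the first bound if $|x|\le\sqrt\rho$, and the second otherwise. This gives $|p(x)-p(y)|\le C\delta(\rho)$, which is the stated modulus.

Fix $q<\infty$. If $r_k\ge|x|/2$, then $B^k(x)\subset B_{3r_k}$, and so
$$\omega_p^{(q)}(x,k)\le C\big(h(3r_k)/r_k\big)^{1/q}.$$
The right side decays faster than any power of $k$. If $r_k<|x|/2$, then
$$
\omega_p^{(q)}(x,k)\le C\delta(|x|)\min\Big\{\frac{r_k}{h(|x|)},\Big(\frac{h(|x|)}{r_k}\Big)^{1/q}\Big\},
$$
and these terms sum to at most $C_q\delta(|x|)$.

Thus $\sum_{k\ge j}\omega_p^{(q)}(x,k)\le C_q\delta(\rho_0)+o(1)$ as $j\to\infty$, uniformly for $|x|\le\rho_0$. For $|x|\ge\rho_0$ the tails tend to zero uniformly, because $p$ is Lipschitz away from $0$. Letting $\rho_0\to0$ completes the proof. ∎
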